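\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,fullpage,amsmath,amssymb,amsthm}
\usepackage{algorithm,algpseudocode}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\SW}{\mathrm{SW}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\EVAL}{\textsf{EVAL}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{\textsc{Roll the Dice, Ask Once?}\\
\large(The distortion of randomized value queries)}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

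\begin{abstract}
A mechanism sees how agents rank $m$ alternatives, and may ask each agent for a
few of the numerical values behind her ranking. With a constant number $\lambda$
of queries per agent, the best deterministic mechanisms lose a factor
$\Theta(m^{1/\lambda})$ of the optimal welfare. Amanatidis, Birmpas,
Filos-Ratsikas and Voudouris~\cite{ABFV21} asked whether randomization can save
queries. We show that the gain is exponential: a \emph{single} randomized query
per voter gives distortion $O((\log m/\log\log m)^2)$, although no constant
number of queries gives constant distortion. For one-sided matching of $n$ items
we determine the whole randomized trade-off: the optimal distortion with
$\lambda$ queries is $\Theta(1+t/\log(2+t))$, where $t=(\log n)/\lambda$. Our
mechanisms are built on Birg\'e's oblivious decomposition, as used
in~\cite{Can15} to learn and test monotone distributions.
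\end{abstract}

\tableofcontents

\section{Introduction}

People are fairly good at saying which of two things they prefer, and much less
willing to say by how much. A town choosing the site of a library, a department
filling a position or a university assigning dormitory rooms will therefore
collect rankings. Yet the quality of the decision depends on the numbers that the
rankings leave out. Does a voter barely prefer her first choice to her second, or
is it the only option she can live with? The worst-case fraction of welfare lost
by not knowing is measured by the \emph{distortion}~\cite{PR06}; see~\cite{AFSV21}
for a survey.

Amanatidis, Birmpas, Filos-Ratsikas and Voudouris~\cite{ABFV21} proposed to
supplement the rankings with a small number of \emph{value queries} per agent. For
deterministic mechanisms the resulting trade-off has since been studied in
depth~\cite{ABFV22,ABFV24,CF24,ES25,Opt26}, and it is rather steep: any constant
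number of queries leaves a distortion polynomial in the number of alternatives.
The concluding section of~\cite{ABFV21} raises the possibility that randomized
mechanisms reach comparable distortion with fewer queries. As far as we know, the
only worst-case bound designed for such mechanisms is that of Caragiannis and
Fehrs~\cite{CF24}, which needs logarithmically many queries to get logarithmic
distortion. This question is the subject of the present paper.

Our starting point lies in distribution testing. Read in the order of her
ranking, the values of an agent form a monotone sequence, and a value query
evaluates one term of it. This is the \EVAL{} access to monotone distributions
studied by Canonne~\cite{Can15}, who showed that logarithmically many evaluations,
at positions \emph{fixed in advance}, suffice to learn the sequence. Because the
positions do not depend on the answers, one can ask for only one of them, chosen
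at random, and leave the averaging to the rest of the electorate.

\paragraph{Caveat.} As in~\cite{ABFV21}, agents answer truthfully, and the query
put to one agent may depend on the answers given by others. Our mechanisms rely on
the latter. We do not consider incentives or metric preferences.

\subsection{Results}

Table~\ref{table:results} lists our bounds. They assume no normalization of the
values and no relation between the numbers of voters and alternatives, and all our
mechanisms run in polynomial time.

\begin{table}[H]\centering\small\renewcommand{\arraystretch}{1.9}
\begin{tabular}{|l|c|c|c|}\hline
\textsc{Problem, queries} & \textsc{Deterministic} &
\textsc{Randomized: upper} & \textsc{Randomized: lower}\\\hline
Voting, constant $\lambda\ge1$ & $\Theta(m^{1/\lambda})$ &
$O\Big(\big(\frac{\log m}{\log\log m}\big)^2\Big)$ &
$\Omega\Big(\sqrt{\frac{\log\log m}{\log\log\log m}}\Big)$\\\hline
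Voting, $\lambda=\lceil\log\log m\rceil$ & $m^{\Omega(1/\log\log m)}$ &
$O\big(\frac{\log m}{\log\log m}\big)$ & ---\\\hline
Matching, constant $\lambda\ge1$ & $\Theta(n^{1/\lambda})$ &
$O\big(\frac{\log n}{\log\log n}\big)$ &
$\Omega\big(\frac{\log n}{\log\log n}\big)$\\\hline
Matching, any $\lambda\ge1$ & see Section~\ref{sec:previous} &
$O\big(1+\frac{t}{\log(2+t)}\big)$ &
$\Omega\big(1+\frac{t}{\log(2+t)}\big)$\\\hline
\end{tabular}
\caption{\label{table:results}Distortion with $\lambda$ value queries per agent;
$t=(\log n)/\lambda$. The deterministic column is prior work, and the two
randomized columns are proved here.}
\end{table}

For matching, the question is thus settled up to constant factors for every query
budget. For voting, it is settled up to polylogarithmic factors: one query brings
the distortion from $\Theta(m)$ down to polylogarithmic, a level for which
deterministic mechanisms need $\Omega(\log m/\log\log m)$ queries. We do not
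determine the exact order of growth for voting (Question~\ref{q:voting}).

\subsection{Techniques}

The upper bounds come from the oblivious decomposition of Birg\'e~\cite{Bir87},
in the form used in~\cite[Lemma~5.1]{Can15}: cut the domain into intervals of
geometrically increasing length, and evaluate a monotone function only at their
endpoints. This controls the error \emph{on average} over the domain, whereas in
an election all that matters is the error at one unknown alternative, the best
one. We bridge the gap by changing the measure. The decomposition is taken with
respect to a distribution $p$ on the alternatives, and $p$ is updated by
multiplicative weights~\cite{LW94} as the voters are visited in random order (a
combination familiar from online linear programming~\cite{GM14,AD15}). The step
function given by the endpoints never underestimates a value, so the best
alternative gains weight quickly. By Birg\'e's argument it overestimates little on
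average under $p$, so the total weight can keep up only if a sample from $p$ has
high welfare. Both facts are linear in the endpoint values, and survive when each
voter is asked about a single random endpoint. For matching we apply the same
decomposition to the \emph{prices} of the greedy algorithm with free
disposal~\cite{FKMMP09}; the choice of a random level is in the spirit of
``classify and randomly select''~\cite{ABFR94}.

The lower bounds hide a modification at one of many scales, as do the \EVAL{}
lower bounds of~\cite[Section~5]{Can15} and the deterministic lower bounds
of~\cite{ABFV21,ABFV22}. Against a randomized mechanism, a scale shared by many
agents can be found by sampling. We therefore give every agent a random scale of
her own.

\subsection{Organization}

Section~\ref{sec:prelim} sets up the models and proves two lemmas, and
Section~\ref{sec:previous} reviews what was known. Voting is treated in
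Section~\ref{sec:voting}, which contains the upper bounds of
Theorems~\ref{thm:few} and~\ref{thm:many} and the lower bound of
Theorem~\ref{thm:lb}. Section~\ref{sec:matching} proves the tight bound for
matching, Theorem~\ref{thm:matching}. No proof relies on the results quoted in
Section~\ref{sec:previous}.

\section{Preliminaries}\label{sec:prelim}

We write $[k]=\{1,\dots,k\}$, use $\log$ and $\ln$ for the binary and natural
logarithms, and set $\ip{p}{f}=\sum_a p(a)f(a)$.

\paragraph{Models and access to the values.}
In \emph{voting} there are $n$ voters and a set $\mathcal A$ of $m$ alternatives.
Voter $i$ has a valuation $v_i\colon\mathcal A\to[0,\infty)$ and a strict ranking
$\succ_i$ consistent with it, meaning that $a\succ_i b$ implies
$v_i(a)\ge v_i(b)$. An outcome is an alternative $a$, and its welfare is
$\SW(a)=\sum_i v_i(a)$. In (one-sided) \emph{matching}, $\mathcal A$ is a set of
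$n$ items and there are $n$ agents. An outcome assigns distinct items to the
agents, and its welfare is the sum of the values of the agents for their items.
It is convenient to allow fewer than $n$ agents and partial assignments, which can
be completed at no loss. In both problems $\OPT$ is the largest welfare of an
outcome.

A \emph{$\lambda$-query mechanism} is a randomized algorithm that receives the
rankings, adaptively asks for values $v_i(a)$, and returns an outcome. In every
execution it puts at most $\lambda$ queries to each agent. Its \emph{distortion}
is the least $D$ such that $\OPT\le D\cdot\E[\SW(\text{outcome})]$ on every
instance, the expectation being over its coins.

\paragraph{On the parameters.} We assume $m\ge4$ for voting and $n\ge2$ for
matching. Voting bounds are in terms of $m$, in the worst case over the number of
voters. Constants hidden by asymptotic notation are absolute, unless $\lambda$ is
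said to be constant.

\paragraph{On monotone sequences.} We need Birg\'e's decomposition relative to an
arbitrary distribution. Since a heavy alternative may straddle several intervals,
we let the intervals share it.

\begin{definition}[Oblivious decomposition]\label{def:birge}
For $\alpha>0$ and an integer $K\ge1$, let $\delta=\alpha/((1+\alpha)^K-1)$.
Partition $[0,1)$ into consecutive half-open intervals $I_1,\dots,I_K$ of lengths
$|I_k|=\delta(1+\alpha)^{k-1}$. Given a ranking $\succ$ and a distribution $p$ on
$\mathcal A$ with full support, also partition $[0,1)$ into half-open intervals
$J_a$ of length $p(a)$, placed from left to right starting with the top-ranked
alternative. The $k$-th \emph{pivot} $z_k$ is the alternative whose interval
contains the left endpoint of $I_k$, and the $k$-th \emph{share} of $a$ is
$\sigma_k(a)=|J_a\cap I_k|/p(a)$.
\end{definition}

Pivots and shares depend on $\succ$ and $p$, but not on the values. Note that
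$\sum_k\sigma_k(a)=1$ and $\ip{p}{\sigma_k}=|I_k|$.

\begin{lemma}[after~\cite{Bir87,Can15}]\label{lem:birge}
Let $v\ge0$ be consistent with $\succ$, and put
$\bar v(a)=\sum_{k=1}^K v(z_k)\sigma_k(a)$. Then $\bar v(a)\ge v(a)$ for every
$a$, and
\[
  \ip{p}{\bar v}\le(1+\alpha)\ip{p}{v}+\delta\max_a v(a).
\]
\end{lemma}
\begin{proof}
If $\sigma_k(a)>0$, then $J_a$ meets $I_k$, so $a$ is not ranked above $z_k$ and
$v(a)\le v(z_k)$. As the shares of $a$ sum to one, $\bar v(a)\ge v(a)$. Similarly,
if $k\ge2$ and $\sigma_{k-1}(a)>0$, then $v(a)\ge v(z_k)$. Hence for $k\ge 2$,
\[
  v(z_k)|I_k|=(1+\alpha)\,v(z_k)\sum_a p(a)\sigma_{k-1}(a)
  \le(1+\alpha)\sum_a p(a)\sigma_{k-1}(a)v(a).
\]
Sum over $k\ge2$ and add the term $v(z_1)|I_1|\le\delta\max_a v(a)$. The left-hand
side becomes $\sum_k v(z_k)|I_k|=\ip{p}{\bar v}$.
\end{proof}

\paragraph{Other tools.} The next lemma lets us work with bounded values at no
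cost in queries. Learning the scale from a random half of the agents is a standard
device in auction design (see e.g.~\cite{DNS06}).

\begin{lemma}\label{lem:scale}
For voting or matching, suppose that a $\lambda$-query mechanism $\mathcal M$,
with $\lambda\ge1$, guarantees $\OPT\le A\cdot\E[\SW(\text{outcome})]+B$ for any
set of agents with values in $[0,1]$. Then there is a $\lambda$-query mechanism
with distortion at most $8(A+B+1)$ for arbitrary non-negative values.
\end{lemma}
\begin{proof}
Make each agent a \emph{scout} independently with probability $1/2$, and ask each
scout for the value of her first choice. Let $\hat V$ be the largest answer; if
there is no positive answer, return any outcome. Otherwise toss a fair coin. On
heads, return an outcome in which a scout who answered $\hat V$ gets her first
choice. On tails, run $\mathcal M$ on the non-scouts, with values
$\min(v_i(a)/\hat V,1)$.

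Let $V>0$ be the largest value in the instance, and condition on the event, of
probability $1/2$, that a fixed agent holding this value is a scout. Then
$\hat V=V$, no value is truncated, and heads yields welfare at least $V$. Let $X$
be the conditional expected welfare on tails. In expectation the non-scouts
contribute at least $(\OPT-V)/2$ to a fixed optimal outcome, so
$(\OPT-V)/2\le AX+BV$. Thus $\OPT\le2(A+B+1)(X+V)$, while the unconditional
expected welfare is at least $(X+V)/4$.
\end{proof}

\section{Previous work: Deterministic model}\label{sec:previous}

For a constant budget, the deterministic trade-off is known exactly.

\begin{theorem}[\cite{ABFV22,ABFV24,ES25}]
For every constant $\lambda\ge1$, the optimal distortion of deterministic
$\lambda$-query mechanisms is $\Theta(m^{1/\lambda})$ for voting and
$\Theta(n^{1/\lambda})$ for matching.
\end{theorem}

The upper bounds, due to Ebadian and Shah~\cite{ES25}, take the form
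$O(\lambda m^{1/\lambda})$ and $O(\lambda n^{1/\lambda})$ for general $\lambda$.
In the other direction, the following holds for every budget.

\begin{theorem}[\cite{ABFV21}]
Every deterministic $\lambda$-query voting mechanism has distortion
$\Omega\big(m^{1/(2\lambda+2)}/(\lambda+1)\big)$.
\end{theorem}

Polylogarithmic distortion therefore costs $\Omega(\log m/\log\log m)$
deterministic queries. For constant distortion, $O(\log^2 m)$ queries were shown
to suffice in~\cite{ABFV21}, and $\Omega(\log m)$ to be necessary in~\cite{CF24}.
The recent preprint~\cite{Opt26} addresses this last gap and the optimal trade-off
for both problems. We have seen only parts of its introduction, which discuss
deterministic mechanisms. We make no claim about deterministic mechanisms, nor to
any upper bound for constant distortion. Much less has been proved with
randomization.

\begin{theorem}[\cite{CF24}]
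There is a randomized voting mechanism with $O(\log m)$ queries per voter and
distortion $O(\log m)$.
\end{theorem}

That mechanism draws a random threshold and locates it in each ranking by binary
search. Random thresholds, which we also use, appear earlier in~\cite{BDG18} with
other types of queries. The paper~\cite{CF24} also has one-query mechanisms with
small distortion \emph{on average}, when all values are i.i.d.\ from a known
distribution.

\paragraph{Open question.} These results leave the following question, which we
paraphrase from the conclusion of~\cite{ABFV21} and answer in the next two
sections.

\begin{question}
Can randomized mechanisms achieve the distortion of deterministic ones with fewer
queries per agent?
\end{question}

\section{With randomized queries: voting}\label{sec:voting}

This section establishes three theorems. The first covers budgets up to
$\log\log m$, the second covers larger ones, and the third shows that the
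distortion for a constant budget must grow with $m$.

\begin{theorem}\label{thm:few}
Let $\Lambda=\log m/\log\log m$. For every $\lambda\ge1$ there is a
$\lambda$-query voting mechanism with distortion
$O(\Lambda\lceil\Lambda/2^\lambda\rceil)$. In particular, one query gives
distortion $O(\Lambda^2)$, and $\lceil\log\log m\rceil$ queries give $O(\Lambda)$.
\end{theorem}

\begin{theorem}\label{thm:many}
For every $2\le D\le\log m$ there is a voting mechanism with distortion $O(D)$
that makes $O\big(\big\lceil\frac{\log m}{D\log D}\big\rceil\log\log m\big)$
queries per voter.
\end{theorem}

\begin{theorem}\label{thm:lb}
There is an absolute constant $C$ such that, for all integers $\lambda\ge1$ and
$D\ge2$ with $\log\log m\ge C\,2^\lambda D^2\log D$, every $\lambda$-query voting
mechanism has distortion at least $D/2$, even for values in $\{0,1\}$.
\end{theorem}

Theorem~\ref{thm:lb} gives the bound in Table~\ref{table:results}, and shows that
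constant distortion requires at least $\log\log\log m-O(1)$ queries.

\subsection{A mechanism for values in \texorpdfstring{$[0,1]$}{[0,1]}}

Fix $\alpha>0$, a fraction $\varphi\in(0,1)$ and a budget $\lambda\ge1$. Set
\begin{equation}\label{eq:KG}
  K=\big\lceil\log_{1+\alpha}(m/\varphi)\big\rceil+2,\qquad
  G=\big\lceil K/(2^\lambda-1)\big\rceil,
\end{equation}
and split $[K]$ into $G$ \emph{windows}, each made of at most $2^\lambda-1$
consecutive integers. Since
$(1+\alpha)^K-1\ge((1+\alpha)^2-1)m/\varphi\ge\alpha(1+\alpha)m/\varphi$, the first
interval of Definition~\ref{def:birge} has length
\begin{equation}\label{eq:delta}
  \delta\le\frac{\varphi}{(1+\alpha)m}.
\end{equation}

\begin{algorithm}[H]
\begin{algorithmic}[1]
\Require rankings of $n\ge1$ voters, query access to values in $[0,1]$
\State Set $T\gets\lceil\varphi n\rceil$ and $w(a)\gets1$ for all $a\in\mathcal A$.
\For{$t=1$ \textbf{to} $T$}
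  \State Let $p_t$ be the distribution proportional to $w$.
  \State Draw a voter $i_t$ uniformly among those not drawn before.
  \State Compute the pivots $z_k$ and shares $\sigma_k$ for $\succ_{i_t}$ and $p_t$.
  \State Draw a window $W$ and a threshold $\theta\in(0,1]$, uniformly and independently.
  \State\label{step:query} Find $Y=\{k\in W: v_{i_t}(z_k)\ge\theta\}$ by binary search.
  \State Let $u_t=\sum_{k\in Y}\sigma_k$, and set $w(a)\gets w(a)\,(1+\alpha u_t(a))$ for all $a$.
\EndFor
\State Draw $t\in[T]$ uniformly, and \Return an alternative $\hat a$ drawn from $p_t$.
\end{algorithmic}
\caption{\label{algo:vote}\textsc{RandomPivot}}
\end{algorithm}

\begin{proposition}\label{prop:main}
Algorithm~\ref{algo:vote} makes at most $\lambda$ queries per voter and, for
values in $[0,1]$, satisfies
\[
  \OPT\le\Big(\frac{1+\alpha}{1-\varphi}\Big)^2\,\E[\SW(\hat a)]
  +\frac{G\log_{1+\alpha}m}{\varphi(1-\varphi)}.
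\]
\end{proposition}
\begin{proof}
\emph{Query complexity.} Each voter is drawn at most once. The values of her
pivots are non-increasing in $k$, so $Y$ is an initial segment of $W$. There are
at most $2^\lambda$ such segments, and Step~\ref{step:query} identifies the right
one with $\lambda$ queries.

\smallskip\noindent\emph{Correctness.} Let $a^*$ be an optimal alternative. As
$u_t(a^*)\in[0,1]$, round $t$ multiplies $w(a^*)$ by
$1+\alpha u_t(a^*)\ge(1+\alpha)^{u_t(a^*)}$. It multiplies the total weight, which
starts at $m$, by $1+\alpha\ip{p_t}{u_t}\le\exp(\alpha\ip{p_t}{u_t})$. The final
weight of $a^*$ is at most the final total weight, so in every execution
\begin{equation}\label{eq:weights}
  \ln(1+\alpha)\sum_{t=1}^T u_t(a^*)\le\ln m+\alpha\sum_{t=1}^T\ip{p_t}{u_t}.
\end{equation}
Given the earlier rounds and $i_t$, an index $k$ belongs to $Y$ with probability
$v_{i_t}(z_k)/G$. The conditional expectation of $u_t$ is thus $\bar v_{i_t}/G$,
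where $\bar v_{i_t}$ is the function of Lemma~\ref{lem:birge} for $p_t$. Take
expectations in~\eqref{eq:weights}, multiply by $G$, and use one part of that
lemma on each side:
\begin{equation}\label{eq:expect}
  \ln(1+\alpha)\sum_{t=1}^T\E[v_{i_t}(a^*)]
  \le G\ln m+\alpha(1+\alpha)\sum_{t=1}^T\E\ip{p_t}{v_{i_t}}
  +\alpha\delta\sum_{t=1}^T\E\big[\max_a v_{i_t}(a)\big].
\end{equation}

Each $i_t$ is marginally uniform. Hence the first sum equals $\frac Tn\OPT$, and
the last is at most $\frac Tn\sum_i\sum_a v_i(a)\le\frac Tn\,m\,\OPT$. For the
middle sum, condition on the rounds before $t$. This fixes $p_t$ and leaves $i_t$
uniform among $n-t+1>(1-\varphi)n$ voters. As values are non-negative,
\[
  \sum_{t=1}^T\E\ip{p_t}{v_{i_t}}
  \le\sum_{t=1}^T\frac{\E\ip{p_t}{\SW}}{(1-\varphi)n}
  =\frac Tn\cdot\frac{\E[\SW(\hat a)]}{1-\varphi}.
\]
Substitute these in~\eqref{eq:expect} and multiply by $n/T\le1/\varphi$, to get
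\[
  \big(\ln(1+\alpha)-\alpha\delta m\big)\OPT
  \le\frac{G\ln m}{\varphi}+\frac{\alpha(1+\alpha)}{1-\varphi}\,\E[\SW(\hat a)].
\]
By~\eqref{eq:delta} and the inequality $\alpha/(1+\alpha)\le\ln(1+\alpha)$, we have
$\alpha\delta m\le\varphi\ln(1+\alpha)$. Dividing by $(1-\varphi)\ln(1+\alpha)$
and using the same inequality once more gives the statement.
\end{proof}

With $\lambda=1$ the mechanism needs only one bit from each voter. When scores lie
on a known scale and the best alternative has more than polylogarithmic support,
this bit is enough for a nearly optimal choice.

\begin{corollary}
For values in $[0,1]$ and $\eps\in(0,1/2]$, one question of the form ``is
$v_i(a)\ge\theta$?'' per voter suffices to obtain expected welfare at least
$(1-4\eps)\OPT-O(\eps^{-3}\log m\log(m/\eps))$.
\end{corollary}
\begin{proof}
Take $\lambda=1$ and $\alpha=\varphi=\eps$ in Proposition~\ref{prop:main}. Then
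$G=K=O(\eps^{-1}\log(m/\eps))$, and $((1-\eps)/(1+\eps))^2\ge1-4\eps$.
\end{proof}

\subsection{Polylogarithmic distortion for arbitrary values}

\begin{proof}[Proof of Theorem~\ref{thm:few}]
Take $\varphi=1/2$ and $\alpha=(\log m)^{1/4}$. Both $K$ and $\log_{1+\alpha}m$
are then $O(\Lambda)$, and $G=O(\lceil\Lambda/2^\lambda\rceil)$.
Proposition~\ref{prop:main} provides the hypothesis of Lemma~\ref{lem:scale} with
$A=O(\sqrt{\log m})=O(\Lambda)$ and $B=O(G\Lambda)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:many}]
By Lemma~\ref{lem:scale}, it suffices to achieve $A,B=O(D)$ for values in $[0,1]$.
Let $s=\lceil\log m/(D\log D)\rceil$, and replace voter $i$ by $s$ copies with the
same ranking and with values
\[
  v_{i,j}(a)=\min\big(1,\max(0,\,s\,v_i(a)-j+1)\big),\qquad j\in[s].
\]
These are consistent with $\succ_i$, lie in $[0,1]$, and sum to $s\,v_i(a)$. A
query to a copy is answered by one query to $i$. Run Algorithm~\ref{algo:vote} on
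the copies with $\varphi=1/2$, $\alpha=\sqrt D$, and a budget of
$\lceil\log(K+1)\rceil=O(\log\log m)$ queries per copy, so that $G=1$. All
welfares have been multiplied by $s$. Dividing the bound of
Proposition~\ref{prop:main} by $s$ therefore gives $A=4(1+\sqrt D)^2=O(D)$ and
$B=(4/s)\log_{1+\alpha}m=O(D)$.
\end{proof}

\subsection{A superconstant lower bound for a constant number of queries}

We now prove Theorem~\ref{thm:lb}. Each voter will approve a random number of
initial blocks of her ranking, in such a way that no alternative has two
supporters. We then take $D$ voters who all stop just before a common alternative,
and let each of them approve one more block. With $\lambda$ queries a mechanism
can rarely find the block at which a voter stops. It gets no help from the other
$D-1$ voters either, because every voter belongs to many groups that look equally
promising.

\paragraph{The rankings.} Set
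\[
  \gamma=\frac1{4D^2},\qquad K=\frac{2^{\lambda+1}}{\gamma},\qquad
  R=\frac{KD}{\gamma},
\]
and define $N_0=1$, $L_k=(RN_{k-1})^D$ and $N_k=RL_k$ for $k\in[K]$. Let $Q$ be a
prime with $L_K<Q\le2L_K$; note that $Q>D$. The voters are the elements of
$[D]\times\mathbb Z_Q$. A \emph{$k$-line} is a set of $D$ voters of the form
$\{(c,x+yc):c\in[D]\}$, with $x\in\mathbb Z_Q$ and $y\in[L_k]$. Every voter lies
on exactly $L_k$ of the $k$-lines, and no two of these share a second voter.

The alternatives are the pairs $(k,e)$ where $k\in[K]$ and $e$ is a $k$-line. The
$k$-th \emph{block} of voter $i$ is $B_{i,k}=\{(k,e):e\ni i\}$. She ranks
$B_{i,1},\dots,B_{i,K}$ first, in this order, and all other alternatives after
them. We say that she has \emph{level} $\ell$ if her value is $1$ on her first
$\ell$ blocks and $0$ elsewhere.

There are at most $KQL_K\le2KL_K^2\le N_K^2$ alternatives. The recursion
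$\log N_k=(D+1)\log R+D\log N_{k-1}$ gives $\log N_K\le3D^K\log R$, so that
$\log\log N_K^2=O(K\log D)=O(2^\lambda D^2\log D)$. For $C$ large enough we have
thus used at most $m$ alternatives. We add worthless ones at the bottom of all
rankings to reach exactly $m$.

\paragraph{The values.} Let $h$ assign a \emph{height} $h_i\in\{0,\dots,K\}$ to
each voter. Call $i$ \emph{spoiled} if, for some $k\in[K]$, both $i$ and another
voter on a $k$-line through $i$ have height at least $k$. In the instance $v^h$,
spoiled voters have level $0$ and every other voter $i$ has level $h_i$. By
construction, every alternative has welfare at most $1$ in $v^h$.

Call $i$ \emph{safe} if, for every $k\in[K]$, no other voter on a $k$-line through
$i$ has height at least $k$. Safety depends only on the heights $h_{-i}$ of the
other voters. If $i$ is safe, then she is not spoiled, and the valuations of the
others in $v^h$ do not depend on $h_i$.

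Let $\mu$ be the distribution on $\{0,\dots,K\}$ that gives probability $1/N_k$ to
$\{k,\dots,K\}$. The hard instance $v$ is drawn as follows. Choose $k\in[K]$ and
then a $k$-line $e$, both uniformly. Give height $k-1$ to the voters of $e$, and
independent heights from $\mu$ to all others. Finally, obtain $v$ from $v^h$ by
setting the level of every voter of $e$ to $k$. The alternative $(k,e)$ has
welfare $D$ in $v$, and none has more.

\begin{proof}[Proof of Theorem~\ref{thm:lb}]
It suffices to show that, for every fixing of the coins of the mechanism, its
expected welfare on $v$ is below $2$. Say that the mechanism \emph{touches}
$B_{i,k}$ if, when run on $v^h$, it queries $i$ about an alternative of $B_{i,k}$
or returns one. Call a voter $i\in e$ \emph{bad} if she is not safe or $B_{i,k}$
is touched.

\begin{claim}\label{claim:bad}
A uniformly random voter of $e$ is bad with probability at most $3\gamma$.
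\end{claim}
\begin{proof}
As all voters lie on equally many $k$-lines, we may draw the voter $i$ first,
independently of $k$, and then draw $e$ among the $k$-lines through $i$. Fix $i$.
Since $h_i=k-1$, whether $i$ is bad is determined by $k$ and $h_{-i}$.

Let $\nu$ be the law of $h_{-i}$ when all heights are independent with law $\mu$.
Given $k$, the actual law of $h_{-i}$ has density
\[
  Z=\frac1{L_k}\sum_{k\text{-lines } f\ni i}\pi^{-(D-1)}\,
  \mathbf 1\{h_j=k-1\text{ for all }j\in f\setminus\{i\}\}
\]
with respect to $\nu$, where $\pi=\mu(k-1)\ge1/(2N_{k-1})$. The sets
$f\setminus\{i\}$ are disjoint. Under $\nu$ the summands are therefore
independent, with mean $1$ and variance at most $\pi^{-D}$, and
\[
  \E_\nu|Z-1|\le(L_k\pi^D)^{-1/2}\le(2/R)^{D/2}\le\gamma .
\]
At an additive cost of $\gamma$, we may thus assume that $h_{-i}$ has law $\nu$
and is independent of $k$.

Under $\nu$, a union bound shows that $i$ is unsafe with probability at most
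$\sum_{\ell=1}^K DL_\ell/N_\ell=KD/R=\gamma$. Now fix $h_{-i}$ for which $i$ is
safe. As $h_i$ varies, only the valuation of $i$ changes in $v^h$, so the
execution is determined by her at most $\lambda$ binary answers. Over all values
of $h_i$, the mechanism can therefore put at most $2^\lambda-1$ distinct queries
to $i$, and return at most $2^\lambda$ distinct alternatives. Fewer than
$2^{\lambda+1}$ blocks of $i$ are ever touched. Since $k$ is uniform, $B_{i,k}$ is
touched with probability at most $2^{\lambda+1}/K=\gamma$.
\end{proof}

Suppose that no voter of $e$ is bad. They all have level $k-1$ in $v^h$, so $v$
and $v^h$ differ only in the values of voters $i\in e$ on $B_{i,k}$. These blocks
are not touched. The mechanism thus returns the same alternative on $v$ as on
$v^h$, and this alternative has the same welfare in both instances, which is at
most $1$. By Claim~\ref{claim:bad}, some voter of $e$ is bad with probability at
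most $3\gamma D$, and in that case the welfare is at most $D$. The expected
welfare is at most $1+3\gamma D^2=7/4$.
\end{proof}

\paragraph{Open question.} Our bounds for a constant budget are polylogarithmic
from above, and only polynomial in $\log\log m$ from below. We also do not know
whether randomization helps when the target is constant distortion. The next
section shows that for matching it does not.

\begin{question}\label{q:voting}
Does a constant number of queries per voter give distortion
$(\log\log m)^{O(1)}$? Do $o(\log m)$ queries give constant distortion?
\end{question}

\section{With randomized queries: matching}\label{sec:matching}

\begin{theorem}\label{thm:matching}
Let $n\ge2$, $\lambda\ge1$ and $t=(\log n)/\lambda$. The optimal distortion of
randomized $\lambda$-query mechanisms for matching is
\[
  \Theta\Big(1+\frac{t}{\log(2+t)}\Big).
\]
The lower bound holds even when all agents have the same ranking.
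\end{theorem}

In particular, the optimal distortion with one query is
$\Theta(\log n/\log\log n)$, and constant distortion requires $\Omega(\log n)$
queries even with randomization.

\subsection{An \texorpdfstring{$O(1+t/\log(2+t))$}{O(1+t/log(2+t))} upper bound}

Give each item a price, equal to the value it has for its current holder. For an
arriving agent, the best value available at price at most $x$ is a monotone
function of $x$. Since her ranking is known, one query evaluates this function at
any point. We sample it on a geometric grid. Fix $\rho\ge2$, and let
$K=\lceil\log_\rho n\rceil$.

\begin{algorithm}[H]
\begin{algorithmic}[1]
\Require rankings of at most $n$ agents over $n$ items, query access to values in $[0,1]$
\State Start from the empty assignment, with price $\pi(a)\gets0$ for every item $a$.
\For{each agent $i$, in any order}
  \State Draw a uniformly random set $Y\subseteq[K]$ of size $\min(\lambda,K)$.
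  \State For each $k\in Y$, query $i$ about her favorite item of price at most $\rho^{-k}$.
  \State Let $a$ maximize $v_i(a)-\pi(a)$ among the queried items.
  \If{$v_i(a)>\pi(a)$}
    \State Give $a$ to $i$, leave its previous holder (if any) unassigned, and set $\pi(a)\gets v_i(a)$.
  \EndIf
\EndFor
\State \Return the assignment.
\end{algorithmic}
\caption{\label{algo:match}\textsc{RandomPrice}}
\end{algorithm}

The queries are well defined, because some item is still free, and has price $0$,
when an agent arrives.

\begin{proposition}\label{prop:match}
For values in $[0,1]$, the welfare $X$ of the assignment returned by
Algorithm~\ref{algo:match} satisfies
$\OPT\le\big(\rho+\max(1,K/\lambda)\big)\E[X]+1$.
\end{proposition}
\begin{proof}
Prices never decrease, and their sum is the current welfare. Let $g_i\ge0$ be the
increase in this sum caused by agent $i$, so that $X=\sum_i g_i$. Let $a_i$ be the
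item of $i$ in an optimal assignment, and let $\pi_i$ be its price when $i$
arrives. Each $k\in[K]$ belongs to $Y$ with probability $q=\min(1,\lambda/K)$. We
claim that, conditioned on the past,
\begin{equation}\label{eq:gain}
  \E[g_i]\ge q\,\big(v_i(a_i)-\rho\pi_i-1/n\big).
\end{equation}
If $\pi_i>1/\rho$, the right-hand side is negative. Otherwise let $k\in[K]$ be the
largest index with $\rho^{-k}\ge\pi_i$. Either $k<K$ and $\rho^{-k}<\rho\pi_i$, or
$k=K$ and $\rho^{-k}\le1/n$. When $k\in Y$, the item queried for $k$ has value at
least $v_i(a_i)$, and price at most $\rho^{-k}\le\rho\pi_i+1/n$. This
proves~\eqref{eq:gain}.

The items $a_i$ are distinct and prices only increase, so $\sum_i\pi_i\le X$.
Summing~\eqref{eq:gain} over the agents gives
$\E[X]\ge q(\OPT-\rho\,\E[X]-1)$, which is the statement.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:matching}, upper bound]
Take $\rho=2+\sqrt t$. Then $\log\rho\ge\frac12\log(2+t)$, so
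$K/\lambda\le1+2t/\log(2+t)$. Moreover $\rho=O(1+t/\log(2+t))$. Now apply
Proposition~\ref{prop:match} and Lemma~\ref{lem:scale}.
\end{proof}

\subsection{An \texorpdfstring{$\Omega(1+t/\log(2+t))$}{Omega(1+t/log(2+t))} lower bound}

Here each of $K$ scales holds an equal part of the optimal welfare. To collect
that part one must find the few agents who care about the scale, and each agent
can be examined at only $\lambda$ scales.

\begin{proof}[Proof of Theorem~\ref{thm:matching}, lower bound]
Distortion is always at least $1$, so we may assume that $t$ exceeds a large
absolute constant. Let $\rho=\lceil2+t\rceil$ and
$K=\lfloor\log_\rho(n/2)\rfloor$. As $t\le\log n$, the number $n$ is large and
$\rho\le3+\log n$, so $K\ge\log n/(2\log\rho)$. Note also that
$\sum_{k=1}^K\rho^k\le n$.

All agents have the same ranking. It begins with blocks $B_1,\dots,B_K$, where
$B_k$ has $\rho^k$ items. An agent of \emph{type $0$} has value $\rho^{-k}$ on
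$B_k$ for every $k$, and value $0$ on the remaining items. An agent of \emph{type}
$k\in[K]$ has the same values, except that on $B_k$ her value is $\rho^{1-k}$. All
types are consistent with the ranking. Independently, each agent receives type
$k\in[K]$ with probability $\rho^k/n$, and type $0$ otherwise.

\smallskip\noindent\emph{The optimum.} The number $n_k$ of agents of type $k$ has
mean $\rho^k$ and variance at most $\rho^k$. Hence
$\E[\min(n_k,\rho^k)]=\rho^k-\frac12\E|n_k-\rho^k|\ge\rho^k/2$. Assigning
$\min(n_k,\rho^k)$ of these agents to $B_k$, for every $k$, shows that
$\E[\OPT]\ge K\rho/2$.

\smallskip\noindent\emph{The mechanism.} The welfare of an assignment is at most
$K$, plus a \emph{bonus} of $\rho^{1-k}$ for each agent of type $k\ge1$ assigned
to $B_k$. Fix an agent $i$, the types of the other agents, and the coins. Consider
the execution in which $i$ has type $0$, and let $S$ be the set of indices $k$
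such that $i$ is queried about an item of $B_k$ or is assigned one. Then
$|S|\le\lambda+1$. If $i$ instead has a type $k\notin S$, the execution is
unchanged and she earns no bonus. Her expected bonus is therefore at most
\[
  \sum_{k\in S}\frac{\rho^k}{n}\,\rho^{1-k}\le\frac{\rho(\lambda+1)}{n},
\]
and the expected welfare of the mechanism is at most $K+\rho(\lambda+1)$.

\smallskip
It follows that the distortion is at least
\[
  \frac{K\rho/2}{K+\rho(\lambda+1)}
  \ge\frac14\min\Big(\rho,\frac K{\lambda+1}\Big)
  \ge\frac{t}{16\log\rho}
  =\Omega\Big(\frac t{\log(2+t)}\Big).\qedhere
\]
\end{proof}

\end{document}
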